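\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{result}{Principal Result}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}{\hat\delta}
\newcommand{\hex}{\mathrm{hex}}
\newcommand{\psum}{\sum_{l\neq0}}

\title{Translation Modes and the Full Stability Threshold of Periodic Spot
Patterns for Reaction-Diffusion Systems in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

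\begin{abstract}
The spectral stability of localized spots on a Bravais lattice is studied for
the Schnakenberg, Gierer-Meinhardt and Gray-Scott models, when the activator
diffusivity $\eps^2$ is small and the inhibitor diffusivity is of order
$|\log\eps|$. Iron, Rumsey, Ward and Wei derived a formal two-term threshold for
competition between spot amplitudes, leaving aside the translation modes. We give
a rigorous analysis of the whole spectrum, uniformly in the Bloch wavevector and
for every fixed reaction-time constant. Translations are found to enter the
threshold at the same order as the lattice geometry, so that stability is
decided by a $3\times3$ Bloch matrix, of which the earlier criterion uses one
entry. Rectangular lattices are unstable on both sides of the competition
threshold, and every slightly distorted hexagonal lattice is already unstable
before it is reached. For the regular hexagonal lattice we prove a sharp matrix
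inequality, which shows that no instability of any kind precedes competition.
This lattice is therefore the unique Bravais lattice with the best stability
threshold, and its lattice constant is $\log(2^{3/2}3^{1/4}\pi/\Gamma(1/3)^3)$.
\end{abstract}

\noindent Key words: localized spots, small eigenvalues, Floquet-Bloch theory,
nonlocal eigenvalue problem, lattice sums, hexagonal lattice.

\section{Introduction}

Reaction-diffusion (RD) systems with a large diffusivity ratio support spots
that are far from any uniform state, and these spots often settle into hexagonal
arrays. Weakly nonlinear theory does not reach such patterns, and there is usually
no energy that they minimize. Their stability has to be read from the spectrum
of the linearization.

Our goal is to find, with proof, when a lattice of spots is spectrally stable,
and which lattice is stable over the widest range. We treat the Schnakenberg,
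Gierer-Meinhardt (GM) and Gray-Scott (GS) models, given respectively by
\begin{align}
v_t&=\eps^2\Delta v-v+uv^2, & \tau u_t&=D\Delta u+a-\eps^{-2}uv^2,\label{sc}\\
v_t&=\eps^2\Delta v-v+v^2/u, & \tau u_t&=D\Delta u-u+\eps^{-2}v^2,\label{gm}\\
v_t&=\eps^2\Delta v-v+Auv^2, & \tau u_t&=D\Delta u+1-u-uv^2.\label{gs}
\end{align}
Here $a>0$ and $\tau>0$ are fixed, $\eps\to0$, and $D$ is of order $1/\nu$, where
$\nu=-1/\log\eps$.

In one dimension the stability of spike arrays is well understood
\cite{iww,vpd}. On an interval, the small eigenvalues associated with spike
translations can become unstable before the large ones \cite{iww}. For finitely
many spots in a bounded planar domain, Wei and Winter \cite{ww1,ww2,ww3} gave a
rigorous theory to leading order in $\nu$. The coupling of translations to
amplitudes in bounded domains appears in the formal analyses of \cite{kw,tx}.

The closest work to ours is that of Iron, Rumsey, Ward and Wei \cite{irww} on
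Bravais lattices in $\R^2$. By matched asymptotics they found a two-term
threshold for competition instabilities. It depends on the lattice through
$\min_kR_{b0}(k)$, where $R_{b0}$ is the regular part of the Bloch Green's
function. On numerical evidence they conjectured that the hexagonal lattice
maximizes this minimum. As we recall in \S\ref{opt}, that conjecture follows
directly from a later theorem of B\'etermin, Faulhuber and Steinerberger
\cite{bfs}. The formal threshold was extended to all orders in $\nu$ in
\cite{irww2}, and to the Brusselator in \cite{ctww}.

These results concern amplitude modes, and so they do not show that any lattice is
stable. Indeed, \cite{irww} lists both a rigorous justification and the
translation modes as open problems, and suggests that the latter may
destabilize the pattern at long wavelengths. Translation modes of lattices with
fixed source strengths were studied by Tkachenko \cite{tk} for vortices, and in
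\cite{vpk} for spots. Near the competition threshold, however, the source strengths
respond at leading order to displacements, and the two problems cannot be
separated.

We solve the coupled problem. In \S\ref{latt} we introduce a $3\times3$ Bloch
matrix and an associated lattice constant $\K(\Lambda)\le2\pi\min_kR_{b0}$. In
\S\ref{pde} we construct the patterns and prove that $\K(\Lambda)$ sets their
stability threshold on $L^2(\R^2)$ (Principal Result~\ref{pr1}). This requires
control of eigenvalues of size $\nu\eps^2|k|^2$, uniformly as $k\to0$. In
\S\ref{hexsec} we prove that $\K=2\pi\min_kR_{b0}$ for the hexagonal lattice
(Principal Result~\ref{pr2}), by estimates that can be checked by hand. In
\S\ref{opt} we deduce that this lattice is the unique optimum with respect to
the whole spectrum (Principal Result~\ref{pr3}). We also show that the equality
fails for all other nearby lattices.

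There is a related variational problem, in which equal logarithmic charges are
placed in a neutralizing background. Minimality of the triangular lattice among
all configurations has recently been announced for that problem; see \cite{ms}
and its references. Since the charges there are fixed, such results bear only on
the $2\times2$ translation block of our matrix.

\section{Lattices and the Bloch Matrix}\label{latt}

In this section we define the lattice quantities that enter the stability theory
and establish the properties needed in \S\ref{pde}.

\subsection{The Green's Functions}

Let $\Lambda$ be a Bravais lattice whose Wigner-Seitz cell $\Omega$ has unit area.
Other areas follow by rescaling. Let
$\Lambda^\star=\{p: p\cdot l\in2\pi\Z\ \text{for all}\ l\in\Lambda\}$, and let
$\Omega_B$ be its closed Wigner-Seitz cell. For $k\in\Omega_B$ we put
\begin{equation}
G_{k,\theta}(x)=2\pi\sum_{p\in k+\Lambda^\star}\frac{e^{ip\cdot x}}{|p|^2+\theta}
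=\frac{2\pi e^{ik\cdot x}}{|k|^2+\theta}+G^\flat_{k,\theta}(x).
\end{equation}
Thus $G^\flat$ omits the term $p=k$, and is defined for all small complex
$\theta$. Define $r_0$ by $G^\flat_{0,0}=-\log|x|+r_0+O(|x|^2)$.

For $k\ne0$ the function $\mathcal E_k=G_{k,0}-G^\flat_{0,0}$ satisfies
$\Delta\mathcal E_k=-2\pi$ near $x=0$. We set
\begin{equation}\label{rgH}
r(k)=r_0+\mathcal E_k(0),\qquad g(k)=-i\nabla\mathcal E_k(0),\qquad
H(k)=-\nabla^2\mathcal E_k(0).
\end{equation}
These are real because $\mathcal E_k(-x)=\overline{\mathcal E_k(x)}$, and
$\operatorname{tr}H=2\pi$. In the notation of \cite{irww}, $r=2\pi R_{b0}$ and
$r_0=2\pi R_{0p}$. The \emph{Bloch matrix} is the matrix of the Hermitian form
\begin{equation}
Q_k(q,\xi)=r(k)|q|^2+2\re\big(\bar q\,g(k)\cdot\xi\big)+\bar\xi\cdot H(k)\xi,
\qquad (q,\xi)\in\C\times\C^2 .
\end{equation}
Here $q$ will measure a change of source strength and $\xi$ a displacement. We
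define
\begin{equation}\label{Kdef}
\K(\Lambda)=\sup\big\{\beta\in\R:\ Q_k(q,\xi)\ge\beta|q|^2\ \text{for all }
k\in\Omega_B\setminus\{0\}\text{ and all }(q,\xi)\big\},
\end{equation}
with $\sup\emptyset=-\infty$. Taking $\xi=0$ gives $\K\le\min_kr$. We call
$\Lambda$ \emph{rigid} if $H(k)\ge c|k|^2$ on $\Omega_B\setminus\{0\}$ for some
$c>0$.

Let $\chi\in C_c^\infty(\R^2)$ be even and equal to one near the origin.
Multiplying the Fourier coefficients of $\mathcal E_k$ by $\chi(p/R)$ mollifies a
function that is smooth near $x=0$. Hence, for real $(q,\xi)$,
\begin{equation}\label{sum}
Q_k(q,\xi)=r_0q^2+2\pi\lim_{R\to\infty}
\Big(\sum_{p\in k+\Lambda^\star}-\sum_{p\in\Lambda^\star\setminus\{0\}}\Big)
\chi(p/R)\frac{(q+p\cdot\xi)^2}{|p|^2}.
\end{equation}

\subsection{Three Properties of the Bloch Matrix}

\begin{lemma}\label{smooth}
For $k\in\Omega_B$ and small $\theta$, the derivatives of positive order of
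$e^{-ik\cdot x}G^\flat_{k,\theta}$ with respect to $(k,\theta)$ are bounded. The
function $E_{k,\theta}=G^\flat_{k,\theta}-G^\flat_{0,\theta}$ is smooth in
$(x,k,\theta)$ for $x$ near $0$, and $E_{-k,\theta}(x)=E_{k,\theta}(-x)$. If
$r^\flat,g^\flat,H^\flat,Q^\flat_k$ are defined as above with $E_{k,0}$ in place of
$\mathcal E_k$, then
\begin{equation}\label{split}
Q_k=Q_k^\flat+\frac{2\pi}{|k|^2}|q+k\cdot\xi|^2,\qquad
r^\flat=O(1),\quad g^\flat=O(|k|),\quad H^\flat=O(|k|^2).
\end{equation}
\end{lemma}

\begin{proof}
The denominators in $G^\flat$ stay away from zero, and one differentiation makes
the series for $e^{-ik\cdot x}G^\flat$ absolutely convergent. Near $x=0$ we have
$(\theta-\Delta)E_{k,\theta}=2\pi(1-e^{ik\cdot x})$, so interior elliptic estimates
give smoothness. The symmetry follows from $p\mapsto-p$. Since $E_{0,0}=0$, both
$g^\flat$ and $H^\flat$ vanish at $k=0$, and $H^\flat$ is even in $k$. Finally,
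$\mathcal E_k=E_{k,0}+2\pi|k|^{-2}e^{ik\cdot x}$.
\end{proof}

\begin{lemma}\label{coer}
If $\Lambda$ is rigid and $\beta<\K(\Lambda)$, there is $c_*\in(0,1]$ such that
$Q_k(q,\xi)-\beta|q|^2\ge c_*(|q|^2+|k|^2|\xi|^2)$ for all
$k\in\Omega_B\setminus\{0\}$.
\end{lemma}

\begin{proof}
Otherwise the left side tends to zero along a sequence with $|q|+|k||\xi|=1$ and
$k$ convergent. By \eqref{Kdef}, $q\to0$. If $k\not\to0$ this contradicts $H>0$. If
$k\to0$, then \eqref{split} forces $k\cdot\xi\to0$. With $\xi'$ the component of
$\xi$ perpendicular to $k$, we get
$Q_k(q,\xi)\ge Q_k^\flat(0,\xi')+o(1)=Q_k(0,\xi')+o(1)\ge c+o(1)$, again a
contradiction.
\end{proof}

The next fact is classical for the square lattice \cite{tk}.

\begin{lemma}\label{rect}
If $\Lambda$ is rectangular, then $\K(\Lambda)=-\infty$.
\end{lemma}

\begin{proof}
Let the sides be $l_1,l_2$ and take $k=(0,\pi/l_2)$. The $n$th horizontal row of
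unit sources has potential $-\log|2\sin(\pi(x_1+ix_2-inl_2)/l_1)|$. It enters
$\partial_1^2\mathcal E_k$ with weight $(-1)^n-1$. Therefore
$H_{11}=-2(\pi/l_1)^2\sum_{n\ \mathrm{odd}}\sinh^{-2}(\pi nl_2/l_1)<0$.
\end{proof}

\section{Periodic Spot Patterns for the Three Models}\label{pde}

Let $w$ be the positive radial ground state of $\Delta w-w+w^2=0$ in $\R^2$. Put
\[
B=\int w^2=2\pi b,\qquad L_0=\Delta-1+2w,\qquad \Psi=w+\tfrac12y\cdot\nabla w .
\]
We use the following standard facts (see \cite{wei,book}). The function $w$ is
strictly decreasing, with $w'/w\to-1$. The operator $L_0$ has exactly one
positive eigenvalue, and its kernel is spanned by $\partial_1w,\partial_2w$.
Moreover,
\begin{equation}\label{ident}
L_0w=w^2,\quad L_0\Psi=w,\quad \int w^2\Psi=B,\quad
\int w\Psi=\int|\nabla w|^2=\frac13\int w^3=\frac B2 .
\end{equation}

\subsection{The Steady State}

After $u$ and $v$ are multiplied by constants, each model takes the form
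\begin{equation}\label{uni}
v_t=\eps^2\Delta v-v+u^{2m-1}v^2,\qquad
\frac\tau Du_t=\Delta u-\theta_0u+f_0+(1-2m)\frac{2\pi\sigma\delta}{B\eps^2}u^mv^2,
\end{equation}
where $\sigma=(1+m)/2$ and
\[
\begin{array}{lllll}
\text{Schnakenberg:}&m=1,&\theta_0=0,&f_0=2\pi\delta,&\delta=a^2/(4\pi^2bD);\\
\text{GM:}&m=0,&\theta_0=1/D,&f_0=0,&\delta=1/(2\pi D);\\
\text{GS:}&m=1,&\theta_0=1/D,&f_0=\eps^{-1}A\sqrt{\delta/(bD)}.&
\end{array}
\]
For the GS model we take $D=\mu/(2\pi\nu)$ with $\mu>0$ fixed. We prescribe
$\delta$, and read off $f_0$, and hence $A$, from the solution. In all cases we
assume that
\begin{equation}
1/\delta=1/\nu+\mu_1,\qquad\text{where $\mu_1$ has a finite limit as }\eps\to0.
\end{equation}
In particular $\delta\sim\nu$ and $1/D=O(\delta)$.

We work in the variable $y=x/\eps$, and write $\one$ for the indicator function
of $\Omega/\eps$. Let $K^\lam$ be the kernel of $(1+\lam-\Delta)^{-1}$ on $\R^2$,
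and put
\[
K=K^0,\qquad K^\lam_k(y)=\sum_{l\in\Lambda}e^{ik\cdot l}K^\lam(y-l/\eps),\qquad
\G_{k,\theta}(y)=\delta\,G^\flat_{k,\theta}(\eps y).
\]
With $\varrho=\one u^mv^2/B$, a periodic steady state is obtained by solving
\begin{equation}\label{steady}
v=K_0^0*(\one u^{2m-1}v^2),\qquad
\begin{cases}
u=\frac12(1+\G_{0,\theta_0})*\varrho,&m=0,\\
u=\bar u-\G_{0,\theta_0}*\varrho,\quad\int\varrho=1,&m=1.
\end{cases}
\end{equation}
For $m=1$ the constant $\bar u$ is unknown, and $f_0=\theta_0\bar u+2\pi\delta$.
The following lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{exist}
For small $\eps$, \eqref{steady} has a positive, even, periodic solution. It is
locally unique, depends continuously on $\mu_1$, and satisfies on $\Omega/\eps$
\[
|v-w|+|\nabla(v-w)|\le C\delta e^{-|y|/2},\qquad
|u-1|\le C\delta\log(2+|y|),\qquad|\nabla u|\le C\delta .
\]
If $m=0$, then also $u\ge1/3$.
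\end{lemma}

These are the patterns constructed formally in \cite{irww}. With
$\mathcal N=-B^{-1}\log|\cdot|*w^2$, we define a constant $c_m$ and a de-tuning
parameter $\beta$ by
\begin{equation}\label{beta}
c_m=\frac1B\int(2\sigma\Psi-m)w^2\mathcal N,\qquad
\beta=\lim_{\eps\to0}\begin{cases}\frac12(\mu_1+r_0-c_0),&m=0,\\
\mu_1-c_1,&m=1.\end{cases}
\end{equation}

\subsection{The Spectrum Away From the Origin}

We perturb $(v,u)$ by $e^{\lam t}(\phi,(1-2m)\eta)$ and write $\Phi=(\phi,\eta)$.
By Floquet-Bloch theory \cite{ku}, the spectrum on $L^2(\R^2)$ is the union over
$k\in\Omega_B$ of the eigenvalues of the cell problem
\begin{equation}\label{eig}
(1+\lam-\Delta_y)\phi=F\Phi,\qquad(\theta-\Delta_x)\eta=2\pi\delta\eps^{-2}J\Phi,
\qquad\theta=\theta_0+\tau\lam/D,
\end{equation}
where $e^{-ik\cdot x}\Phi$ is periodic and
\[
F\Phi=\one(2u^{2m-1}v\phi-u^{2m-2}v^2\eta),\qquad
J\Phi=\sigma B^{-1}\one(2u^mv\phi-mv^2\eta).
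\]
Let $\delta P$ be the coefficient of $e^{ik\cdot x}$ in $\eta$. Keeping $P$ as a
separate unknown removes the singularity at $k=0$. For bounded $\lam$ with
$\re\lam\ge-\frac12$, \eqref{eig} is equivalent to
\begin{equation}\label{int}
\A\Phi=\delta P\,(0,e^{i\eps k\cdot y}),\qquad
\frac{|k|^2+\theta}{2\pi}P=\int e^{-i\eps k\cdot y}J\Phi\,dy,
\end{equation}
where $\A=\A(\lam,k)=I-T$ and
$T\Phi=(K^\lam_k*F\Phi,\ \G_{k,\theta}*J\Phi)$.

We study \eqref{int} in the Hilbert space with norm
$\|f\|=\|e^{-|y|/8}f\|_{L^2(\R^2)}$. Any solution in this space inherits
quasi-periodicity from the kernels. If $|h|\le e^{-|y|/2}$, then
$f\mapsto\G*(hf)$ has Hilbert-Schmidt norm at most $C\|\G\|$, because
$e^{-|y|/8}e^{-3|y'|/8}\le e^{-|y-y'|/8}e^{-|y'|/4}$. It is therefore enough to
expand the kernels in this norm.

Superscripts $\pm$ denote even and odd parts in $y$. Lemma~\ref{smooth} and
Taylor's theorem give, uniformly for $k\in\Omega_B$ and $\theta=O(\delta)$,
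\begin{subequations}\label{ker}
\begin{align}
\G_{k,\theta}&=1+\delta\big(r^\flat-\mu_1-\log|y|\big)+O(\delta^2),\label{ker0}\\
\G^-_{k,\theta}&=i\delta\eps\,g^\flat\cdot y+O(\delta^2\eps|k|),\label{ker1}\\
\G^+_{k,\theta}-\G_{0,\theta}&=\delta E_{k,\theta}(0)
-\tfrac12\delta\eps^2\,y\cdot H^\flat y+O(\delta^2\eps^2|k|^2).\label{ker2}
\end{align}
\end{subequations}
The powers of $|k|$ arise because the left sides of \eqref{ker1} and \eqref{ker2}
vanish at $k=0$, and the second is even in $k$. The region where $\eps y$ is not
near the origin contributes these same powers times $e^{-c/\eps}$, owing to the
weight. Similarly, $K_k^\lam-K^\lam$ and its derivatives in $(k,\lam)$ are
$O(e^{-c/\eps})$, and so
\begin{equation}\label{kerK}
(K^\lam_k)^-=O(|k|e^{-c/\eps}),\qquad(K^\lam_k)^+-K_0^\lam=O(|k|^2e^{-c/\eps}).
\end{equation}
In particular $T=T_0(\lam)+O(\delta)$ for bounded $\lam$, where $T_0$ is the
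compact operator
\[
T_0(\lam)\Phi=\Big(K^\lam*(2w\phi-w^2\eta),\ \
\frac1B\int(2\sigma w\phi-mw^2\eta)\Big).
\]

The limit problem is a nonlocal eigenvalue problem (NLEP) with a complex
multiplier. The real case is due to Wei \cite{wei}. In bounded domains, the
absence of Hopf bifurcations for all fixed $\tau$ below the competition threshold
was found in \cite{tww}. We need the following form, proved in
Appendix~\ref{appB}.

\begin{lemma}\label{nlep}
Let $\re\lam\ge0$ and $\lam\ne0$. Suppose that $\phi\in H^2(\R^2)$ and
$\eta,\alpha\in\C$ satisfy
\[
(L_0-\lam)\phi=\eta w^2,\qquad\int w\phi=B(\eta-\alpha),\qquad
\re(\eta\bar\alpha)\ge2|\alpha|^2 .
\]
Then $\phi=0$ and $\eta=\alpha=0$.
\end{lemma}

\begin{lemma}\label{large}
As $\eps\to0$, any sequence of eigenvalues of \eqref{eig} with
$\re\lam\ge-\delta\eps^2|k|^2$ tends to zero. Here $k$ may depend on $\eps$.
\end{lemma}

\begin{proof}
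For small $\eps$ we have $|k|^2+\re\theta\ge\theta_0$. We first bound $\lam$,
writing $\|\cdot\|_2$ for the norm of $L^2(\Omega/\eps)$. If $m=1$, we multiply the
second equation of \eqref{eig} by $\bar\eta$ and use
$\int_\Omega|\nabla_x\eta|^2\ge|k|^2\int_\Omega|\eta|^2$. This gives
$\|v\eta\|_2\le2\|u\phi\|_2$. If $m=0$, then $\re\theta\ge\pi\delta$, and the heat
kernel representation gives $|G_{k,\theta}|\le G_{0,\pi\delta}$. Also
\[
\delta G_{0,\pi\delta}(\eps y)\le C+C\log_+\big(1/\operatorname{dist}(y,\Lambda/\eps)\big),
\]
and so $\sup|\eta|\le C\|\phi\|_2$. In both cases $\phi\neq0$ and
$\|F\Phi\|_2\le C\|\phi\|_2$. Multiplying the first equation by $\bar\phi$ now gives
$|\lam|\le C$.

Put $\hat P=\delta P$ and $z=(|k|^2+\theta)/(2\pi\delta)$, so that $\re z\ge1-m$.
Normalize by $\|\Phi\|+|\hat P|=1$. By compactness of $T_0$, along a subsequence
$\lam$, $\Phi$ and $\hat P$ converge, and $z$ converges in $\C\cup\{\infty\}$. In
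the limit $\eta$ is constant, $(L_0-\lam)\phi=\eta w^2$, and
\[
\eta-\hat P=\frac{2\sigma}B\int w\phi-m\eta,\qquad\hat P=\frac\eta{1+z}.
\]
Since $\re[2\sigma(1+z)]\ge2$ when $z$ is finite, Lemma~\ref{nlep} applies with
$\alpha=\hat P/(2\sigma)$. The limit is nontrivial, and hence $\lam=0$.
\end{proof}

\subsection{Reduction of the Spectrum Near the Origin}

Let $\hd=\delta+|\lam|$ be small and put $\A_0=I-T_0(0)$, so that
$\A=\A_0+O(\hd)$. If $\A_0\Phi=0$, then $\eta=B^{-1}\int w\phi$ and
$L_0\phi=\eta w^2$. The kernel of $\A_0$ is thus spanned by $(w,1)$ and
$(\partial_jw,0)$, $j=1,2$. Its range is the common kernel of the functionals
\[
\ell_0(f_1,f_2)=\frac1B\int\big[(2\sigma\Psi-m)w^2f_2-2\sigma(2\Psi-1)wf_1\big],
\qquad
\ell_j(f_1,f_2)=\frac2B\int(2wf_1-w^2f_2)\,\partial_jw .
\]
Indeed, $\A_0$ has index zero, and these functionals annihilate its range because
$(2\Psi-1)w=(1-\Delta)\Psi$ and $2w\partial_jw=(1-\Delta)\partial_jw$. By
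\eqref{ident}, for $e\in\C^2$,
\begin{equation}\label{ell}
\begin{gathered}
\ell_0(0,1)=1,\qquad\ell_0(0,\mathcal N)=c_m,\qquad\ell_0(K*w,0)=-\sigma,\\
\ell_j(0,e\cdot y)=e_j,\qquad\ell_j(K*(e\cdot\nabla w),0)=e_j/2 .
\end{gathered}
\end{equation}

For $m=1$, expanding \eqref{steady} about $(w,1)$ gives
$\A_0(v-w,1-u)=(0,1-u)+O(\delta^2)$. We apply $\ell_0$, first to this relation and
then to the equation for $u$ in \eqref{steady}, and obtain
\begin{equation}\label{ubar}
\ell_0(0,u-1)=O(\delta^2),\qquad\bar u=2+\delta(r_0-\mu_1+c_1)+O(\delta^2)
\qquad(m=1).
\end{equation}

As approximate null vectors we use $\Phi_0=(v,u)$ and
$\Phi_j=(\partial_jv,(1-2m)\partial_ju)$. They differ by $O(\delta)$ from the null
vectors above. They also satisfy the exact relations
\begin{equation}\label{exact}
F\Phi_0=\one u^{2m-1}v^2,\qquad J\Phi_0=\varrho,\qquad\A(0,0)\Phi_j=0\quad(j=1,2),
\end{equation}
the last by translation invariance. The function $J\Phi_j$ is odd, and
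$\int(e\cdot y)J\Phi_j=-\sigma e_j+O(\delta|e|)$.

Write $\A=\A^e+\A^o$, where $\A^e$ preserves parity and $\A^o$ reverses it. By
\eqref{ker1} and \eqref{kerK}, $\|\A^o\|\le C\delta\eps|k|$. We claim that
\begin{subequations}\label{four}
\begin{align}
\A^e\Phi_0&=(\lam K*w,\ \delta f_k)+O(\hd^2),\label{fa}\\
\A^o\Phi_0&=-i\delta\eps\,(0,\ g^\flat\cdot y)+O(\delta^2\eps|k|),\label{fb}\\
\A^o\Phi_j&=-i\sigma\delta\eps\,(0,\ g_j^\flat)+O(\delta^2\eps|k|),\label{fc}\\
\A^e\Phi_j&=\big(\lam K*\partial_jw,\ \sigma\delta\eps^2(H^\flat y)_j\big)
+O\big(\hd\,(|\lam|+\delta\eps^2|k|^2)\big),\label{fd}
\end{align}
\end{subequations}
where $\|f_k\|\le C$ and $\ell_0(0,f_k)=\beta-r^\flat(k)+o(1)$.

For \eqref{fa} we use $K-K^\lam=\lam K*K+O(|\lam|^2)$ together with
\eqref{steady}, \eqref{ker0} and \eqref{exact}. This gives
\[
f_k=\tfrac12(r_0+\mu_1-\mathcal N)-r^\flat\quad(m=0),\qquad
f_k=\delta^{-1}(u-1)+\mu_1-\mathcal N-r^\flat\quad(m=1),
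\]
and the value of $\ell_0(0,f_k)$ follows from \eqref{ell} and \eqref{ubar}.
Formulas \eqref{fb} and \eqref{fc} follow from \eqref{ker1} and \eqref{kerK}. For
\eqref{fd} we write
\[
\A^e\Phi_j=[\A(\lam,0)-\A(0,0)]\Phi_j+[\A^e(\lam,k)-\A(\lam,0)]\Phi_j .
\]
The first term is $(\lam K*\partial_jw,0)+O(\hd|\lam|)$, since
$\G_{0,\theta}-\G_{0,\theta_0}=O(\delta^2|\lam|)$. The second is given by
\eqref{kerK} and \eqref{ker2}, in which the constant drops out because $J\Phi_j$ is
odd. This proves \eqref{four}.

Now decompose
\[
\Phi=q\,\Phi_0+\frac{\xi_1\Phi_1+\xi_2\Phi_2}{i\sigma\eps}+\Phi_\perp,\qquad
\Phi_\perp\perp\ker\A_0,
\]
and introduce the scaled eigenvalues and weights
\begin{gather*}
\lam_a=\frac{\sigma\lam}\delta,\qquad\lam_s=\frac\lam{2\sigma\delta\eps^2},\\
N_+=(1+|\lam_a|)|q|+|k||\xi|+|P|,\qquad N_-=|k|(|q|+|P|)+(|k|^2+|\lam_s|)|\xi| .
\end{gather*}
Directly from these definitions,
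\begin{equation}\label{cross}
\delta|k|N_+\le C\hd N_-,\qquad
\delta\eps^2|k|N_-\le C\big(\delta N_++|\lam||k||\xi|\big)\le C\hd N_+ .
\end{equation}
The first equation of \eqref{int} reads $\A\Phi_\perp+\mathcal R=0$, where
$\mathcal R=\A(\Phi-\Phi_\perp)-\delta P(0,e^{i\eps k\cdot y})$. By \eqref{four},
$\|\mathcal R^+\|\le C\delta N_+$ and $\|\mathcal R^-\|\le C\delta\eps N_-$. The
orthogonal projection of this equation onto the range of $\A_0$ determines
$\Phi_\perp$ uniquely. The projection commutes with parity, so
$\|\Phi_\perp^\pm\|\le C\|\mathcal R^\pm\|+C\delta\eps|k|\,\|\Phi_\perp^\mp\|$. With
\eqref{cross} this yields
\[
\|\Phi_\perp^+\|\le C\delta N_+,\qquad\|\Phi_\perp^-\|\le C\delta\eps N_- .
\]
The functional $\ell_0$ sees only even functions, $\ell_1$ and $\ell_2$ see only odd
ones, and all three vanish on the range of $\A_0$. Hence, again by \eqref{cross},
$\ell_0\A\Phi_\perp=O(\hd\delta N_+)$ and $\ell_j\A\Phi_\perp=O(\hd\delta\eps N_-)$.

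It remains to impose the three solvability conditions and the second equation of
\eqref{int}. By \eqref{ell} and \eqref{four}, these are
\begin{subequations}\label{red}
\begin{align}
(r^\flat-\beta+\lam_a)q+g^\flat\cdot\xi+P&=o(N_+),\label{ra}\\
g^\flat q+(H^\flat+\lam_s)\xi+kP&=o(N_-),\label{rb}\\
q+k\cdot\xi-\frac{|k|^2}{2\pi}P&=O\big(\delta N_++|\lam||k||\xi|\big).\label{rc}
\end{align}
\end{subequations}
The right sides are linear in $(q,\xi,P)$ and analytic in $\lam$. The estimates
hold as $\eps,\lam\to0$, uniformly for $k\in\Omega_B$. A small $\lam$ is an
eigenvalue exactly when \eqref{red} has a nontrivial solution.

\subsection{The Stability Threshold}

\emph{Instability.} Fix $k\ne0$ with $r(k)\ne\beta$. For $\lam_a$ near $\beta-r(k)$,
take $(q,\lam_s\xi,P)$ as unknowns. The determinant of \eqref{red} then converges
uniformly to a nonzero multiple of $r-\beta+\lam_a$. For bounded $\lam_s$, in the
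unknowns $(q,\xi,P)$, it converges to a nonzero multiple of $\det(\lam_s+H_\beta)$,
where
\begin{equation}
H_\beta(k)=H(k)-\frac{g(k)g(k)^T}{r(k)-\beta}.
\end{equation}
By Hurwitz's theorem there are eigenvalues
\begin{equation}\label{bands}
\lam=\frac\nu\sigma\big(\beta-r(k)+o(1)\big),\qquad
\lam=-2\sigma\nu\eps^2\big(\omega_j(k)+o(1)\big),\quad j=1,2,
\end{equation}
where $\omega_1,\omega_2$ are the eigenvalues of $H_\beta$.

If $\beta>\K$, then $Q_k-\beta|q|^2$ takes a negative value for an open set of $k$.
Since $r$ is real analytic and not constant, we may choose such a $k$ with
$r(k)\ne\beta$. Then either $r(k)<\beta$, or $H_\beta(k)$ has a negative eigenvalue.
In both cases one of the eigenvalues \eqref{bands} is unstable.

\emph{Stability.} Let $\Lambda$ be rigid and $\beta<\K$. Suppose that, along a
sequence $\eps\to0$, there are eigenvalues with $\re\lam_s\ge-\frac12c_*|k|^2$ and
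$(\lam,k)\ne(0,0)$. By Lemma~\ref{large}, $\lam\to0$, so \eqref{red} applies. After
passing to a subsequence there are two cases.

Suppose first that $|\lam_s|\le C|k|^2$, so that $k\ne0$ and $\lam_a\to0$. Normalize
by $|q|+|k||\xi|+|P|=1$. Then $N_+\le C$ and $N_-\le C|k|$. By \eqref{rc},
$q'=|k|^2P/(2\pi)-k\cdot\xi$ equals $q+o(1)$. We replace $q$ by $q'$ in \eqref{ra}
and \eqref{rb}, multiply these by $\bar q'$ and $\bar\xi$, and add. By
\eqref{split},
\[
Q_k(q',\xi)-\beta|q'|^2+\lam_s|\xi|^2=o(1).
\]
Lemma~\ref{coer} gives $q'\to0$ and $|k|\xi\to0$. Then \eqref{ra} gives $P\to0$,
contrary to the normalization.

Suppose instead that $|k|^2/\lam_s\to0$. By \eqref{rb},
$|\lam_s||\xi|\le C|k|(|q|+|P|)$. We normalize by $|q|+|P|=1$, and find that
$(1+|\lam_a|)|k||\xi|\to0$. By \eqref{ra}, $\lam_aq$ is bounded, and hence so is
$N_+$. Since $\delta\lam_a\to0$, \eqref{ra} and \eqref{rc} become
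\[
(r^\flat-\beta+\lam_a)q+P\to0,\qquad
(1+|\lam_a|)\Big(q-\frac{|k|^2}{2\pi}P\Big)\to0 .
\]
Thus $P$ stays away from zero, and $2\pi+|k|^2(r^\flat-\beta)+|k|^2\lam_a\to0$. The
function $2\pi+|k|^2(r^\flat-\beta)$ is continuous and positive on $\Omega_B$, since
it equals $|k|^2(r-\beta)$ for $k\ne0$. As $\re\lam_a\ge-o(1)$, this is again a
contradiction.

We return to the original parameters by \eqref{beta}. For the GS model we use
$A=\eps\sqrt{b/(\delta D)}\,(\bar u+2\pi\delta D)$, the expansion \eqref{ubar}, and
continuity in $\mu_1$. We have proved the following.

\begin{result}\label{pr1}
Let $\Lambda$ have unit area, and fix $\tau>0$ and $\beta\in\R$. For the models
\eqref{sc}, \eqref{gm} and \eqref{gs}, respectively, suppose that
\begin{subequations}\label{par}
\begin{align}
D&=\frac{a^2}{4\pi^2b}\Big[\frac1\nu+\beta+c_1+o(1)\Big],\\
D&=\frac1{2\pi}\Big[\frac1\nu+2\beta-r_0+c_0+o(1)\Big],\\
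D&=\frac\mu{2\pi\nu},\qquad
A=\eps\sqrt{\frac{2\pi b}\mu}\Big[2+\mu+\nu\Big(r_0-\frac{\mu\beta}2
+\Big(1-\frac\mu2\Big)c_1\Big)+o(\nu)\Big].
\end{align}
\end{subequations}
For all sufficiently small $\eps$, the linearization on $L^2(\R^2)$ about the
pattern of Lemma~\ref{exist} has the following properties.
\begin{itemize}
\item[(i)] If $\beta>\K(\Lambda)$, it has spectrum in $\re\lam>0$.
\item[(ii)] If $\beta<\K(\Lambda)$ and $\Lambda$ is rigid, its only spectrum in
$\re\lam\ge0$ is $\lam=0$. Moreover, every Bloch eigenvalue satisfies
$\re\lam\le-c\nu\eps^2|k|^2$, with $c>0$ independent of $\eps$ and $k\in\Omega_B$.
\end{itemize}
\end{result}

\begin{remark}
The first band in \eqref{bands} is the one derived formally in \cite{irww}. The
thresholds of that paper are \eqref{par} with $\beta=\min_kr$. In its notation,
integration by parts gives $c_1=b^{-2}\int_0^\infty V_{1p}\rho\,d\rho$ for the
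Schnakenberg core problem, and $c_0=b^{-1}\int_0^\infty wV_{1p}\rho\,d\rho$ for
the GM core problem.
\end{remark}

\section{The Bloch Matrix of the Hexagonal Lattice}\label{hexsec}

We now compute $\K$ for the hexagonal lattice $\Lambda_\hex$. We identify $\R^2$ with
$\C$ and put
\[
L=\Z+e^{i\pi/3}\Z,\qquad\gamma=2\pi/\sqrt3=3.627598\ldots,\qquad
\Lambda^\star_\hex=\sqrt{4\pi\gamma}\,L,\qquad k=\sqrt{4\pi\gamma}\,\kappa .
\]
Let $s=|\kappa|^2$ and $z=\kappa^6$. On $\Omega_B\setminus\{0\}$ we have
$0<s\le\frac13$. The corners of $\Omega_B$, such as $\kappa_*=i/\sqrt3$, are the
points with $z=-\frac1{27}$. For $l\in L\setminus\{0\}$ we write $N=|l|^2$. Six
points have $N=1$ and $l^6=1$, and all others have $N\ge3$. The classical Epstein
sums $\sum N^{-j}=6\zeta(j)L(j,\chi_{-3})$ equal $7.711\ldots$ and $6.375\ldots$ for
$j=2,3$. Hence
\begin{equation}\label{tails}
\sum_{N\ge3}N^{-2}<1.72,\qquad\sum_{N\ge3}N^{-3}<0.38 .
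\end{equation}

\subsection{A Series Representation}

Since the Bloch matrix is real, it suffices to take $q\in\R$ and
$\xi=\xi_1+i\xi_2\in\C\cong\R^2$. From \eqref{sum} and $\operatorname{tr}H=2\pi$,
\begin{equation}\label{Qhex}
Q_k=\Big(r_0+\frac\Sigma{2\gamma}\Big)q^2+2\sqrt{\pi/\gamma}\;q\re(Z\xi)
+\pi|\xi|^2+\pi\re(W\xi^2).
\end{equation}
Here $\Sigma$, $Z$ and $W$ are the sums of $|\omega|^{-2}$, $1/\omega$ and
$\bar\omega/\omega$ over $\omega\in\kappa+L$, regularized as in \eqref{sum}. We use
a radial cutoff, written $\chi(|\omega|^2/R^2)$.

\begin{lemma}\label{series}
With $f_l(z)=z/(l^6-z)$, we have
\begin{gather*}
\Sigma=\frac1s+\psum\Big[\frac s{N(N-s)}+\frac{2\re f_l}{N-s}\Big],\\
\kappa Z=1-\gamma s-\psum f_l,\qquad
\kappa^2W=s-\frac\gamma2s^2+\psum(N-s)f_l .
\end{gather*}
At a corner, $Z=W=0$, $\nabla\Sigma=0$, and $\Sigma=\frac32\gamma\log3$.
\end{lemma}

\begin{proof}
Each summand is homogeneous of some degree $-n$, with $n\in\{2,1,0\}$. Multiply it
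by the cutoff, put $\omega=\kappa-l$, and expand in $\kappa$ to order $2-n$. The
remainder is $O(|l|^{-3})$ uniformly in $R$, so its sum passes to the limit.

The Taylor terms cancel over each orbit of rotation by $\pi/3$, with one exception
in each case. For $\Sigma$ it is the term subtracted in \eqref{sum}. For $Z$ it is
$\bar\kappa R^{-2}\chi'(t)$, and for $W$ it is
$\frac12\bar\kappa^2R^{-2}(2\chi'(t)+t\chi''(t))$, where $t=N/R^2$. These give
Riemann sums with limits $-\gamma\bar\kappa$ and $-\frac12\gamma\bar\kappa^2$. Apart
from these contributions, we may therefore sum orbit by orbit without a cutoff. By
geometric series, the orbit averages of
\[
\frac1{|\kappa-l|^2},\qquad\frac\kappa{\kappa-l},\qquad
\kappa^2\,\frac{\bar\kappa-\bar l}{\kappa-l}
\]
are $(1+2\re f_l)/(N-s)$, $-f_l$ and $(N-s)f_l$. This gives the three formulas.

The set $\kappa_*+L$ is invariant under rotation by $2\pi/3$, which gives the
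vanishing statements. Finally, $\kappa_*L$ is the disjoint union of $L$ and
$\pm\kappa_*+L$. Thus
\[
\Sigma(\kappa_*)=\frac32\lim_{R\to\infty}\psum\frac{\chi(N/(3R^2))-\chi(N/R^2)}N
=\frac{3\gamma}2\int_0^\infty\frac{\chi(t/3)-\chi(t)}t\,dt=\frac{3\gamma}2\log3 .
\qedhere
\]
\end{proof}

The value of $r$ at a corner is therefore $r_*=r_0+\frac34\log3$. Put
$S=\Sigma-\frac32\gamma\log3$. We replace $(q,\xi)$ by
$(-\sqrt{\pi\gamma/s}\,q,\ \kappa\xi/|\kappa|)$. Then $Q_k-r_*q^2$ becomes
$(\pi/s)\Q$, where
\begin{equation}\label{Qcal}
\Q=\tfrac12Sq^2-2q\re(\kappa Z\xi)+s|\xi|^2+\re(\kappa^2W\xi^2).
\end{equation}
We must show that $\Q\ge0$. By Lemma~\ref{series}, the direction of $\kappa$ enters
$\Q$ only through
\begin{equation}\label{ang}
\re\psum f_l(z)\,\frac{(q+(N-s)\xi)^2}{N-s}.
\end{equation}

The relations $Z(\kappa_*)=W(\kappa_*)=0$ evaluate two sums exactly:
\begin{equation}\label{exactsum}
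\psum\frac1{l^6+1/27}=9\gamma-27,\qquad\psum\frac N{l^6+1/27}=\frac{3\gamma}2 .
\end{equation}
Subtracting the contribution $162/28$ of $N=1$ leaves $-0.1373\ldots$ and
$-0.3443\ldots$. For $0\le t\le\frac1{27}$, let $\alpha_l$ denote either
$1/(l^6+t)$ or $l^6/(l^6+t)^2$. It differs from $1/(l^6+\frac1{27})$ by at most
$\frac1{27}(N^3-\frac1{27})^{-2}$. By \eqref{tails}, $N$ times this bound sums over
$N\ge3$ to less than $0.0016$. The following sums are real by symmetry, and so
\begin{equation}\label{signed}
-0.139\le\sum_{N\ge3}\alpha_l\le-0.135,\qquad
-0.346\le\sum_{N\ge3}N\alpha_l\le-0.342 .
\end{equation}

\subsection{Wavevectors Directed Toward a Corner}

For $z=z_0=-s^3$ the form \eqref{Qcal} is $\Q_0(q,\xi_1)+sh_2\xi_2^2$, where
\begin{gather*}
\Q_0=\tfrac12S_0q^2-2Z_0q\xi_1+sh_1\xi_1^2,\qquad
h_2=2-h_1=\frac\gamma2s+s^2\psum\frac{N-s}{l^6+s^3},\\
Z_0=1-\gamma s+s^3\psi(s^3),\qquad\psi(t)=\psum\frac1{l^6+t},\\
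sS_0=1-\tfrac32\gamma s\log3+s^2\varphi(s),\qquad
\varphi(s)=\psum\Big[\frac1{N(N-s)}-\frac{2s^2}{(N-s)(l^6+s^3)}\Big].
\end{gather*}

\begin{lemma}\label{ray}
For $0<s\le\frac13$ we have $\Q_0\ge0$, and
\begin{subequations}
\begin{align}
h_1&\ge2-1.82s-6s^2(1-s)>0.9,\label{b1}\\
0\le Z_0&\le(1-3s)(1-0.625s-1.65s^2),\label{b2}\\
sS_0&\ge(1-3s)^2(1-1.5s^2).\label{b3}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{signed}, the terms with $N\ge3$ make a negative total contribution to
$h_2$. This gives \eqref{b1}. Next, by \eqref{exactsum},
\[
Z_0=(1-3s)\big(1-(\gamma-3)s-3(\gamma-3)s^2\big)
+s^3\big(\psi(s^3)-\psi(\tfrac1{27})\big).
\]
From \eqref{tails}, $|\psi(t)-\psi(\frac1{27})|\le6(\frac1{27}-t)$. The last term
therefore has modulus at most $\frac29s^3(1-27s^3)\le\frac29s^2(1-3s)$, and
\eqref{b2} follows.

For \eqref{b3} we first show that $\varphi''\ge-27$ on $[0,\frac13]$. The terms
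with $N=1$ sum to $12/(1+s^3)-6/(1+s)$. The second derivative of this function is
$-6\Theta$, where
\[
\Theta=\frac{12s(1-2s^3)}{(1+s^3)^3}+\frac2{(1+s)^3},\qquad
\Theta'=\frac{12(1-16s^3+10s^6)}{(1+s^3)^4}-\frac6{(1+s)^4}.
\]
We have $\Theta'>8-6$ on $[0,\frac14]$ and $\Theta'>4-2.5$ on $[\frac14,\frac13]$.
Hence $6\Theta\le6\Theta(\frac13)<25$. For $N\ge3$ the first term in $\varphi$ is
convex. The sum of the second terms is analytic on the complex disc $|s|\le1$, where
its modulus is at most $\sum_{N\ge3}2/((N-1)(N^3-1))<0.4$. Cauchy's estimate with
radius $\frac23$ bounds its second derivative by $1.8$. Thus $\varphi''\ge-27$.

By Lemma~\ref{series}, $sS_0$ has a double zero at $s=\frac13$. Replacing $\varphi$
by its tangent line at $\frac13$ gives a cubic with the same double zero, and this
cubic is fixed by its first two coefficients. Taylor's theorem then gives, for
some $s'\in[0,\frac13]$,
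\[
sS_0=(1-3s)^2\Big[1+\big(6-\tfrac32\gamma\log3\big)s+\tfrac1{18}\varphi''(s')s^2\Big].
\]
Since $\frac32\gamma\log3=5.977\ldots<6$, we obtain \eqref{b3}.

It remains to check that $sS_0h_1\ge2Z_0^2$. This follows from
\begin{multline*}
(1-1.5s^2)(2-1.82s-6s^2+6s^3)-2(1-0.625s-1.65s^2)^2\\
=s\,(0.68-3.18125s+4.605s^2)+s^4(3.555-9s)>0,
\end{multline*}
where the quadratic has negative discriminant.
\end{proof}

\subsection{General Wavevectors}

Fix $s$, and let $z$ vary on the circle $|z|=s^3$. The quantity
\[
\zeta=\zeta_1+i\zeta_2=\frac z{1-z}-\frac{z_0}{1-z_0}
\]
then lies on the circle with diameter $[0,d]$, where $d=2s^3/(1-s^6)<0.0742$.
Therefore $|\zeta|^2=d\zeta_1$ and $\zeta_2^2=\zeta_1(d-\zeta_1)$. We have the
identity
\[
f_l(z)-f_l(z_0)=e_l\zeta+e_l\zeta^2\,\frac{(1-z)(1-l^6)}{l^6-z},\qquad
e_l=\frac{l^6(1+s^3)^2}{(l^6+s^3)^2}.
\]
For $N=1$ the right side is $\zeta$. For $N\ge3$ we have $|e_l|\le1.08N^{-3}$, and
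the last term has modulus at most $1.17\,d\zeta_1N^{-3}\le0.087\zeta_1N^{-3}$. For
these $N$ we also have
$|q+(N-s)\xi|^2/(N-s)\le\frac{11}8q^2+(N+1)|\xi|^2$. So \eqref{ang} and
\eqref{tails} give
\begin{equation}\label{low}
\Q\ge\Q_0+sh_2\xi_2^2+\re\big[\zeta(a_0q^2+2a_1q\xi+a_2\xi^2)\big]
-\zeta_1(0.05q^2+0.2|\xi|^2),
\end{equation}
with real coefficients $a_j=\psum e_l(N-s)^{j-1}$. By \eqref{tails} and
\eqref{signed},
\[
a_0-0.05\ge\frac{5.79}{1-s},\qquad0<a_1\le5.87,\qquad5.4(1-s)\le a_2\le6(1-s).
\]

Put $M=6.7(1-s)$. Then $M-a_2\ge0.46$ and $a_2/M\ge0.8$. The term in \eqref{low}
that is linear in $\xi_2$ is controlled by
\[
2|\zeta_2\xi_2(a_1q+a_2\xi_1)|\le M(d-\zeta_1)\xi_2^2+\zeta_1(a_1q+a_2\xi_1)^2/M .
\]
Since $a_2+0.2\le M$, we obtain $\Q\ge\Q_0+(sh_2-Md)\xi_2^2+\zeta_1\mathcal B$, where
\[
\mathcal B=\Big(a_0-0.05-\frac{a_1^2}M\Big)q^2+2a_*q\xi_1
+\Big(\frac{a_2}M(M-a_2)-0.2\Big)\xi_1^2,\qquad a_*=a_1\Big(1-\frac{a_2}M\Big).
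\]
The coefficient of $q^2$ is at least $(5.79\cdot6.7-5.87^2)/M>4/M$. That of
$\xi_1^2$ is positive, and $0\le a_*\le1.2$. Moreover, $Md\le13.42s^3(1-s)<s$, and by
\eqref{signed},
\begin{align*}
sh_2-Md&\ge\tfrac12\gamma s^2+s^3\big[(5.785-13.42)(1-s)-0.346+0.135s\big]\\
&\ge s^2(1.8137-7.981s+7.77s^2)\ge0.016s^2 .
\end{align*}
The last step uses that the quadratic decreases on $[0,\frac13]$. Altogether,
\begin{equation}\label{final}
\Q\ge\Q_0(q,\xi_1)+0.016s^2\xi_2^2+\zeta_1\Big(\frac4Mq^2+2a_*q\xi_1\Big).
\end{equation}

If $q\xi_1\ge0$, every term on the right is nonnegative. If $q\xi_1<0$, then
$\Q_0\ge0.9s\xi_1^2$, because $S_0,Z_0\ge0$, while the last term is at least
$-\frac14a_*^2Md\,\xi_1^2\ge-0.36s\xi_1^2$. Hence $\Q\ge0$ in all cases. Taking
$q=0$ in \eqref{final} gives $H(k)\ge0.016\pi s$. Taking $\xi=0$ and using
\eqref{b3} gives $S>0$ away from the corners.

Finally, Kronecker's limit formula (see \cite{co}) and the classical value of the
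Dedekind eta function at $e^{i\pi/3}$ give
$r_0=\log\big(2^{3/2}\pi/(\sqrt3\,\Gamma(1/3)^3)\big)$. This establishes our
second result.

\begin{result}\label{pr2}
The hexagonal lattice is rigid, and its Bloch matrix satisfies
$Q_k(q,\xi)\ge r_*|q|^2$ for all $k\in\Omega_B\setminus\{0\}$ and all $(q,\xi)$. The
function $r$ equals $r_*$ exactly at the corners of $\Omega_B$. Consequently
\begin{equation}\label{Khex}
\K(\Lambda_\hex)=\min_kr(k)=r_*=\log\frac{2^{3/2}\,3^{1/4}\,\pi}{\Gamma(1/3)^3}
=-0.4971\ldots .
\end{equation}
\end{result}

\begin{remark}
The value $r_*/(2\pi)\approx-0.07912$ agrees with the one computed in \cite{irww}.
By Lemma~\ref{series}, $r-g\cdot H^{-1}g\to r_0+\frac78$ as $k\to0$. Long waves
therefore become unstable only after competition has set in, although the margin
$\frac78-\frac34\log3\approx0.05$ is small.
\end{remark}

\section{The Optimal Lattice}\label{opt}

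We use two known theorems. The first is Theorem~2.1 of \cite{bfs}. After scaling,
it states that for every non-hexagonal $\Lambda$ of unit area there is a single
point $k$ such that
\[
\sum_{p\in k+\Lambda^\star}e^{-t|p|^2}<\sum_{p\in k_*+\Lambda_\hex^\star}e^{-t|p|^2}
\qquad\text{for all }t>0,
\]
where $k_*$ is a corner of the hexagonal zone. Now $G_{k,0}$ is $2\pi$ times the
time integral of the Bloch heat kernel, and its singularity does not depend on the
lattice. So $r(k)-r_*$ is $2\pi$ times the integral over $t>0$ of the left side
minus the right side. It follows that
\begin{equation}\label{conj}
\K(\Lambda)\le\min_kr(k)<r_*\qquad\text{for non-hexagonal }\Lambda .
\end{equation}
The second inequality is Conjecture~6.1 of \cite{irww}. The other theorem that we
use is that $\Lambda_\hex$ minimizes $r_0$ among lattices of unit area
\cite[Theorem~2]{co}.

Before drawing the conclusion, we show that the first inequality in \eqref{conj}
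is strict near $\Lambda_\hex$.

\begin{lemma}\label{near}
If $\Lambda$ is sufficiently close to $\Lambda_\hex$ but is not hexagonal, then
$\K(\Lambda)<\min_kr(k)$.
\end{lemma}

\begin{proof}
It suffices to show that $g\ne0$ at a minimizer of $r$, since then
$Q_k(1,\xi)<r(k)$ for some small $\xi$. By Lemma~\ref{series},
$\partial_{\bar\kappa}Z=-\gamma$ and $\partial_{\bar\kappa}W=Z$. Hence
$2\gamma W+Z^2$ is elliptic. It has poles only on $L$ and equals
$\kappa^{-2}+O(\kappa^4)$ near zero, so it is the Weierstrass function $\wp$. This is
Tkachenko's formula \cite{tk}.

Up to similarity, the reciprocal lattice is the image of $L$ under
$\omega\mapsto\omega+e\bar\omega$, with $e\in\C\setminus\{0\}$ small. We write the
wavevector as the image of $\kappa$, and let $\Sigma_e,Z_e$ be the corresponding
sums. Differentiating \eqref{sum} gives
\[
Z_e=Z+e\,\partial_\kappa W+O(|e|^2),\qquad
\partial_\kappa\Sigma_e=\partial_\kappa\Sigma-e\wp'+O(|e|^2).
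\]
Here the term of $\partial_\kappa W$ in which the cutoff is differentiated tends to
zero, by Poisson summation.

By Principal Result~\ref{pr2}, a minimizer of $\Sigma_e$ lies near a corner. By
evenness and periodicity we may write it as $\kappa_*+\kappa'$. Threefold symmetry
gives $\partial_\kappa Z=\partial_\kappa^2\Sigma=0$ at $\kappa_*$. The three nearest
points give
\[
n_*:=\partial_\kappa\partial_{\bar\kappa}\Sigma(\kappa_*)
=\sum_{\omega\in\kappa_*+L}|\omega|^{-4}>27>2\gamma^2 .
\]
Thus $\bar\kappa'=e\wp'(\kappa_*)/n_*+O(|e|^2)$, and at the minimizer
\[
Z_e=e\,\wp'(\kappa_*)\Big(\frac1{2\gamma}-\frac\gamma{n_*}\Big)+O(|e|^2).
\]
This is not zero, because $\kappa_*$ is not a half-period.
\end{proof}

By \eqref{par}, the quantities to be maximized for the three models are $\K$,
$2\K-r_0$ and $\frac12\mu\K-r_0$. Combining Principal Results~\ref{pr1} and
\ref{pr2} with \eqref{conj}, the minimality of $r_0$, and Lemmas~\ref{rect} and
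\ref{near}, we reach our main conclusion.

\begin{result}\label{pr3}
Consider any of the three models, with $\tau>0$ fixed. Define the optimal threshold
by inserting $\beta=r_*$ and $r_0=r_*-\frac34\log3$ in \eqref{par}. For the
Schnakenberg and GM models, respectively, this gives
\[
D_{\mathrm{optim}}=\frac{a^2}{4\pi^2b}\big(|\log\eps|+r_*+c_1\big),\qquad
D_{\mathrm{optim}}=\frac1{2\pi}\big(|\log\eps|+r_*+\tfrac34\log3+c_0\big),
\]
with $r_*$ as in \eqref{Khex}. Let $D=D_{\mathrm{optim}}+D_1$, or, for the GS model,
$A=A_{\mathrm{optim}}-\eps\nu D_1$. For each fixed lattice of unit area and each fixed
$D_1$, the following hold when $\eps$ is sufficiently small.
\begin{itemize}
\item[(i)] The hexagonal pattern is spectrally stable, in the sense of Principal
Result~\ref{pr1}(ii), if $D_1<0$. It is unstable if $D_1>0$.
\item[(ii)] For every other Bravais lattice there is $d_\Lambda>0$ such that the
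pattern is unstable if $D_1>-d_\Lambda$.
\item[(iii)] Rectangular patterns are unstable for every $D_1$. Non-hexagonal
patterns close to the hexagonal one are unstable on a nonempty interval of $D_1$
below their own competition threshold.
\end{itemize}
\end{result}

\section{Discussion}

We have replaced the scalar competition criterion for periodic spot patterns by a
matrix criterion that accounts for the whole spectrum, and have derived it
rigorously from the RD systems. The two criteria differ in general. They agree for
the hexagonal lattice, so that its competition threshold is a true stability
boundary, and is the best one among Bravais lattices.

Several questions remain. We have not decided the borderline case $\beta=\K$, nor
the case $\beta<\K$ for lattices on which $H$ is nonnegative but degenerate. Our
stability statement is spectral. The quadratic bound in Principal
Result~\ref{pr1}(ii) is the kind of input needed for nonlinear diffusive stability,
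but we have not carried out that step. We have kept $\tau$ fixed, whereas
oscillatory instabilities are expected when $\tau$ grows quickly enough as
$\eps\to0$ \cite{tww,tx}. Finally, it would be interesting to know whether a
pattern with several spots per cell can have a better threshold than the hexagonal
lattice.

\appendix
\section{Construction of the Steady State}\label{appA}

We prove Lemma~\ref{exist}. Let $Y$ be the space of even continuous functions on
$\R^2$ with norm $\sup e^{3|y|/4}|V|$. For $V$ in a small ball about $w$ in $Y$, put
$v=\sum_{l\in\Lambda}V(\cdot-l/\eps)$. On $\Omega/\eps$ we have
$|y-l/\eps|\ge\max(|y|,|l|/(2\eps))$, and so $|v-V|\le Ce^{-c/\eps}e^{-|y|/2}$
there. The kernel $\G=\G_{0,\theta_0}$ satisfies
\[
|\G-1|\le C\delta(1+|\log\rho_y|),\qquad\G\ge-C\delta,\qquad
|\nabla\G|\le C\delta/\rho_y,\qquad\rho_y=\operatorname{dist}(y,\Lambda/\eps).
\]
Hence $|(\G-1)*f|\le C\delta\log(2+|y|)$ whenever $|f|\le e^{-|y|/2}$.

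For $m=0$, \eqref{steady} gives $u$ explicitly in terms of $v$, and $u\ge\frac13$.
For $m=1$ it reads $u+(\G-1)*(\one v^2u/B)=\bar u-1$. We solve this by a Neumann
series in the norm $\sup|u|/\log(2+|y|)$, and fix $\bar u$ by $\int\varrho=1$. In both
cases
\[
u^{2m-1}=\frac B{\int V^2}+O\big(\delta\log(2+|y|)\big),
\]
and the same error bound holds after differentiation with respect to $V$.

Convolution with $K$ is bounded on $Y$. The map $V\mapsto K*(\one u^{2m-1}v^2)$ is
therefore $O(\delta)$-close in $C^1$ to $V\mapsto K*(BV^2/\int V^2)$. The latter map
fixes $w$ and has a compact derivative there. A fixed vector of this derivative
satisfies $L_0\phi=2w^2\int w\phi/B$. Since $\phi$ is even, $\phi=cw$ with $c=2c$, and
so $\phi=0$. The inverse function theorem gives a locally unique fixed point
$V=w+O(\delta)$, which is continuous in $\mu_1$. Its periodization solves
\eqref{steady}.

The gradient bounds follow by differentiating the kernels. For $m=1$ we have
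$\bar u=2+O(\delta)$, so $f_0>0$, and the maximum principle gives $u>0$. In both cases
$v>0$, since $K>0$.

\section{The Nonlocal Eigenvalue Problem}\label{appB}

We prove Lemma~\ref{nlep}. Norms and inner products here are those of $L^2(\R^2)$.
We first show that
\begin{equation}\label{virial}
\|y\cdot\nabla w\|^2<2B .
\end{equation}
Let $\rho=|y|$, $p=-w'/w$ and $U=p'-p/\rho$. From $p'=p^2-p/\rho+w-1$ we obtain
\[
(\rho^2wU)'=\rho^2wp\,(p^2-1).
\]
Since $p(0)=0$, $U$ is negative for small $\rho>0$. At a first positive zero of $U$
we would have $p\ge1$ and $p'=p/\rho>0$. The inequalities $p>1$ and $U>0$ would then
hold just beyond this point, and would persist, with $p$ increasing. This
contradicts $p\to1$. Hence $\rho p'<p$ for all $\rho>0$, and
\[
\int_0^\infty\rho^3w'^2\,d\rho=\frac12\int_0^\infty(3\rho^2p+\rho^3p')w^2\,d\rho
<2\int_0^\infty\rho^2pw^2\,d\rho=2\int_0^\infty\rho w^2\,d\rho,
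\]
which is \eqref{virial}. Consequently $h=2\Psi-w=w+y\cdot\nabla w$ satisfies
$h\perp w$ and $\|h\|^2=\|y\cdot\nabla w\|^2-B<B$.

Next, $\langle L_0\psi,\psi\rangle\le0$ whenever $\psi\perp w$. Otherwise, since
$\langle L_0\Psi,\Psi\rangle=B/2$ and $\langle L_0\Psi,\psi\rangle=0$, the operator
$L_0$ would be positive on a two-dimensional space.

Now put $\psi=\phi-\eta w+2\alpha\Psi$. The hypotheses of the lemma give
\[
\psi\perp w,\qquad L_0\psi=\lam\phi+2\alpha w,\qquad
\phi=\psi-\alpha h+(\eta-\alpha)w .
\]
Pairing with $\psi$ gives
$\langle L_0\psi,\psi\rangle=\lam(\|\psi\|^2-\alpha\langle h,\psi\rangle)$. Since
$\re(1/\lam)\ge0$, it follows that $\re(\bar\alpha\langle\psi,h\rangle)\ge\|\psi\|^2$.
Pairing with $2\Psi=h+w$ gives
\begin{equation}\label{pair}
\langle\psi,h\rangle-\alpha\|h\|^2+(\eta-\alpha)B+2\alpha B/\lam=0 .
\end{equation}
We multiply by $\bar\alpha$ and take real parts, to obtain
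$\|\psi\|^2+|\alpha|^2(B-\|h\|^2)\le0$. Thus $\psi=0$ and $\alpha=0$. Then
\eqref{pair} gives $\eta=0$, and so $\phi=0$.

\end{document}
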